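\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Circular colorings of iterated Mycielskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results on a 1999 conjecture of Chang, Huang, and Zhu, which says that the $t$-th iterated Mycielskian $M^t(K_n)$ of a complete graph has circular chromatic number $n+t$ whenever $n\ge t+2$.
First, we prove the conjecture for $t=3$.
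In particular $\chi_c(M^3(K_6))=9$, which settles the smallest open case.
Second, for every $t$ we prove the conjectured equality for the graph in which the $t$ apexes have been joined to one another, and we show that the bound $n\ge t+2$ is sharp there.
The threshold appears because rotating a circular coloring writes an $n$-cycle as a product of at most $t$ transpositions.
We do not prove the conjecture itself for $t\ge4$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we determine the circular chromatic number of the third Mycielskian of $K_n$ for all $n\ge5$, and we prove a sharp result for any number of iterations under an additional separation condition.
The question behind both results is: \emph{``How large must a clique be, in order for its iterated Mycielskians to gain nothing from being colored by a circle?''}

The objects are as follows.
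The \emph{circular chromatic number} $\chi_c(G)$ of a finite graph $G$ is the least length of a circle on which the vertices can be placed with adjacent vertices at distance at least $1$.
It satisfies $\chi(G)-1<\chi_c(G)\le\chi(G)$.
The \emph{Mycielskian} $M(G)$ is obtained by adding a twin of each vertex, adjacent to the neighbors of that vertex in $G$, and then an \emph{apex}, adjacent to all the twins.
This raises the chromatic number by one.
Iterating gives graphs
\[
K_n\subset M(K_n)\subset M^2(K_n)\subset\ldots\subset M^t(K_n),\qquad \chi(M^t(K_n))=n+t.
\]

Chang, Huang, and Zhu~\cite{CHZ} conjectured that
\begin{equation}\label{eq:conj}
\chi_c(M^t(K_n))=n+t\quad\text{whenever}\quad n\ge t+2,
\end{equation}
and proved this for $t\le2$.
The published results, which we review in Section~\ref{sec:myc}, leave the conjecture open from $t=3$ on.
Bamberg, Corr, Devillers, Hawtin, Pivotto, and Swartz~\cite{altitude} single out the determination of $\chi_c(M^3(K_6))$ as a prominent open problem on circular colorings, and conjecture on the basis of computer trials that the value is $9$.
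Our first theorem confirms this value and proves~\eqref{eq:conj} for $t=3$.

\begin{restatable}{theorem}{thmThree}
\label{thm:three}
For every $n\ge5$ we have $\chi_c(M^3(K_n))=n+3$.
In particular, $\chi_c(M^3(K_6))=9$.
\end{restatable}

The proof does not use a computer.
One of its ingredients holds for all $t$.
Let $M^t_+(K_n)$ be obtained from $M^t(K_n)$ by adding the $\binom t2$ edges between the apexes $u_1,\ldots,u_t$ of the $t$ steps.
These edges do not change the chromatic number.

\begin{restatable}{theorem}{thmPlus}
\label{thm:plus}
Let $t\ge1$.
If $n\ge t+2$, then $\chi_c(M^t_+(K_n))=n+t$.
If $n=t+1$, then $\chi_c(M^t_+(K_n))\le n+t-\frac12$.
\end{restatable}

Thus a coloring that violates~\eqref{eq:conj} has to place two apexes at distance less than $1$.
For $t=3$ we rule out such colorings.
For $t\ge4$ we are not able to, and so we do not settle~\eqref{eq:conj} in general.

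Theorem~\ref{thm:plus} also explains where the number $t+2$ comes from.
Rotating a coloring by a circle of length less than $n+t$ produces a loop of ordinary colorings, closed up to a cyclic shift of the colors.
Each of these colorings matches the vertices of $K_n$ with the colors that no apex uses.
The monodromy of this matching is an $n$-cycle, and each apex contributes at most one transposition to it.
Hence $t\ge n-1$.

Sections~\ref{sec:circ} and~\ref{sec:myc} introduce circular colorings and iterated Mycielskians, together with the earlier work.
Section~\ref{sec:guess} gives the coloring that makes both theorems sharp.
In Section~\ref{sec:outline} we reduce Theorem~\ref{thm:three} to two steps.
The first is the monodromy argument of Section~\ref{sec:plus}, which proves Theorem~\ref{thm:plus}.
The second, in Section~\ref{sec:reduced}, brings a coloring of $M^3(K_n)$ into a normal form and counts the vertices of $K_n$ that it can accommodate.
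Section~\ref{sec:conclusion} lists some questions.

\section{What is \ldots a circular coloring?}
\label{sec:circ}

Circular colorings were introduced by Vince~\cite{Vince}; Zhu's survey~\cite{Zhu} is a thorough reference.
An \emph{$r$-circular coloring} of $G$ is a map $V(G)\to\R/r\Z$ that sends adjacent vertices to points at distance at least $1$.
The infimum of all such $r$ is $\chi_c(G)$.
The discrete version is a \emph{$(p,q)$-coloring}: a map $f\colon V(G)\to\Z/p$ under which adjacent vertices have circular distance at least $q$.
It is a special $(p/q)$-circular coloring, up to scaling.

We use the following standard facts~\cite{Vince,BondyHell,Zhu}.
For a finite graph $G$ with at least one edge, $\chi_c(G)$ is rational and $\chi(G)-1<\chi_c(G)\le\chi(G)$.
If $\chi_c(G)=p/q$ in lowest terms, then $G$ has a $(p,q)$-coloring.

An optimal coloring leaves no room anywhere on the circle.
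The next lemma is a form of Guichard's criterion~\cite{Guichard}.

\begin{lemma}\label{lem:tight}
Let $\chi_c(G)=p/q>2$ in lowest terms, and let $f$ be any $(p,q)$-coloring of $G$.
Then for each $i\in\Z/p$, some edge has ends colored $i$ and $i+q$.
\end{lemma}

\begin{proof}
Draw an arc $v\to w$ if $vw$ is an edge and $f(w)=f(v)+q$.
If there is no directed cycle, choose $h\colon V(G)\to\R$ that strictly increases along arcs.
For small $\varepsilon>0$, the map $f+\varepsilon h$ to $\R/p\Z$ puts adjacent vertices at distance greater than $q$.
This gives $\chi_c(G)<p/q$, which is false.
So there is a directed cycle, and it passes through every color because $q$ generates $\Z/p$.
\end{proof}

On the other hand, a coloring with room to spare can be rotated through ordinary colorings, one vertex at a time.
This point of view is also well known; compare~\cite{Yeh}.

\begin{lemma}\label{lem:rotate}
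Let $N$ be an integer with $\chi_c(G)<N$, and let $m=|V(G)|$.
There are proper colorings $g_0,\ldots,g_m\colon V(G)\to\Z/N$ such that each arises from the previous one by adding $1$ to the color of a single vertex, and every vertex is changed exactly once.
In particular, $g_m=g_0+1$.
\end{lemma}

\begin{proof}
Rescale an optimal coloring to a map $f\colon V(G)\to\R/N\Z$.
Adjacent vertices are then at distance greater than $1$.
After a small perturbation, the values of $f$ have distinct nonzero fractional parts.
For each real $\tau$, the map $v\mapsto\lfloor f(v)+\tau\rfloor$ is a proper coloring.
Let $\tau$ increase from $0$ to $1$.
\end{proof}

\section{What is \ldots an \emph{iterated} Mycielskian?}
\label{sec:myc}

It is convenient to name each vertex of $M^t(K_n)$ by its ancestor and by the set of steps at which a twin was taken.
There are two kinds of vertices.
\begin{itemize}
\item For $x\in V(K_n)$ and $S\subseteq\{1,\ldots,t\}$, there is a vertex $x_S$, which we call a \emph{copy} of $x$.
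The copy $x=x_\emptyset$ is a \emph{base vertex}.
\item For $1\le j\le t$ and $S\subseteq\{j+1,\ldots,t\}$, there is a vertex $u_{j,S}$, which we call a \emph{root}.
The root $u_j=u_{j,\emptyset}$ is the $j$-th apex.
\end{itemize}
By induction on $t$, the edges are exactly the following:
\begin{equation}\label{eq:edges}
\begin{aligned}
x_S\sim y_T &\iff x\ne y\ \text{ and }\ S\cap T=\emptyset,\\
x_S\sim u_{j,T} &\iff j\in S\ \text{ and }\ S\cap T=\emptyset,\\
u_{i,S}\sim u_{j,T} &\iff j\in S\ \text{ and }\ S\cap T=\emptyset\qquad(i\le j).
\end{aligned}
\end{equation}
In particular, a base vertex $x$ is adjacent to all vertices except for the roots and the copies of $x$.
Also, the first rule shows that
\begin{equation}\label{eq:shrink}
x_S\sim y_T,\quad S'\subseteq S,\quad T'\subseteq T\quad\Longrightarrow\quad x_{S'}\sim y_{T'}.
\end{equation}
Mycielski~\cite{Mycielski} proved that $\chi(M(G))=\chi(G)+1$.
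Coloring each vertex by its ancestor is a proper coloring of $M^t_+(K_n)$, so both $M^t(K_n)$ and $M^t_+(K_n)$ have chromatic number $n+t$.

The cases $t\le2$ of~\eqref{eq:conj} were proved in~\cite{CHZ}, and Fan~\cite{Fan} extended them to graphs with several universal vertices.
For general $t$, Hajiabolhassan and Zhu~\cite{HZ} proved the equality for $n\ge2^t+2$.
Liu~\cite{Liu} lowered this to $n\ge2^{t-1}+2t-2$ for $t\ge2$, which for $t=3$ reads $n\ge8$.
Ma and Cai~\cite{MaCai} improved the bound further for large $t$.
These papers are the closest to our Section~\ref{sec:reduced}.
Two of our tools come from this line of work: counting the roots near a universal vertex, and giving a twin the color of its original when nothing prevents it, as in~\cite{Fan}.
What we add is a recoloring in the opposite direction, in which an apex takes the color of one of its twins, together with an analysis of what can obstruct it.

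A different line of work is topological.
Using Ky Fan's theorem, Simonyi and Tardos~\cite{ST} proved that
\begin{equation}\label{eq:even}
\chi_c(M^t(K_n))=n+t\quad\text{whenever $n\ge2$ and $n+t$ is even.}
\end{equation}
We use~\eqref{eq:even} only for $M^3(K_5)$.
Topology alone cannot decide the odd case: Lam, Lin, Gu, and Song~\cite{LLGS} showed that generalized Mycielskians of even cliques, which the topological bounds do not distinguish from ordinary ones, can have $\chi_c<\chi$.

\section{An incorrect guess for \texorpdfstring{$\chi_c(M^t(K_n))$}{the circular chromatic number}}
\label{sec:guess}

In view of~\eqref{eq:even}, one could guess that $\chi_c(M^t(K_n))=n+t$ for all $n\ge2$, or at least that this holds once the apexes are forced apart.
Both guesses are wrong.
The failure of the first is known~\cite{CHZ,Liu}, and begins with $M(K_2)=C_5$.
The following coloring refutes both.

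\begin{proposition}\label{prop:sharp}
The graph $M^t_+(K_{t+1})$ has a $(4t+1,2)$-coloring.
\end{proposition}

\begin{proof}
Name the base vertices $0,1,\ldots,t$, and define colors modulo $4t+1$ by
\[
f(u_{j,S})=2j-1,\qquad
f(x_S)=\begin{cases}
-2x&\text{if }x\in S,\\
-2x-1&\text{if }x\notin S\text{ and }x+1\in S,\\
2x&\text{otherwise.}
\end{cases}
\]
Each color is used either on copies of a single base vertex or on twins of a single apex, so the color classes are independent.
It remains to check consecutive colors.
The color $2x$ is next to the colors of the roots $u_{j,T}$ with $j\in\{x,x+1\}$, and a copy $x_S$ of color $2x$ has $j\notin S$.
For $1\le x\le t$, every vertex of color $-2x$ or $-2x+1$ has $x$ in its index set.
Each remaining pair of consecutive colors, namely $\{2t,-2t\}$ or $\{-2x-1,-2x\}$ with $0\le x<t$, is used only on copies of a single base vertex.
By~\eqref{eq:edges}, no edge joins consecutive colors.
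\end{proof}

This proves the second assertion of Theorem~\ref{thm:plus}.
It also shows that Theorem~\ref{thm:three} does not extend to $n=4$.

\section{Circular chromatic number of \texorpdfstring{$M^3(K_n)$}{the third Mycielskian}}
\label{sec:outline}

For convenience, we repeat the statement.

\thmThree*

The case $n=5$ is contained in~\eqref{eq:even}, so let $n\ge6$.
Suppose that $\chi_c(M^3(K_n))=p/q<n+3$, in lowest terms.
Since $p/q>n+2$, we have $q\ge2$.

In Definition~\ref{def:reduced} we single out the \emph{reduced} $(p,q)$-colorings, and we check that one exists.
Proposition~\ref{prop:q} shows that $q=2$.
Proposition~\ref{prop:apexes} shows that a reduced coloring then puts the three apexes at pairwise distance at least $2$.
Such a coloring is a $(p,2)$-coloring of $M^3_+(K_n)$.
This contradicts Theorem~\ref{thm:plus}, and Theorem~\ref{thm:three} follows.

\section{Circular chromatic number of \texorpdfstring{$M^t_+(K_n)$}{the Mycielskian with joined apexes}}
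\label{sec:plus}

Put $N=n+t$, and let $g\colon V(M^t_+(K_n))\to\Z/N$ be a proper coloring.
The apexes use $t$ different colors.
We call the other $n$ colors the \emph{holes} of $g$.

For each base vertex $x$ we construct a \emph{chain} $x_{S_0},x_{S_1},\ldots$ of copies of $x$, in the manner of Mycielski's proof~\cite{Mycielski}.
Start with $S_0=\emptyset$.
If the color of $x_{S_k}$ is a hole, stop.
Otherwise $g(x_{S_k})=g(u_j)$ for a unique $j$, and we put $S_{k+1}=S_k\cup\{j\}$.
Here $j\notin S_k$, since $x_{S_k}$ is not adjacent to $u_j$.
So the chain is finite, and its last color is a hole $\pi_g(x)$.

\begin{lemma}\label{lem:chains}
Vertices in the chains of two different base vertices are adjacent.
Consequently, $\pi_g$ is a bijection from the base vertices to the holes.
\end{lemma}

\begin{proof}
Let $(x_{S_k})$ and $(y_{T_l})$ be the chains of $x\ne y$.
Suppose that $S_k\cap T_l$ contains an element $j$, with $k+l$ minimal.
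Then $j$ is the element added last to both $S_k$ and $T_l$, and $S_{k-1}\cap T_{l-1}=\emptyset$.
So $x_{S_{k-1}}$ and $y_{T_{l-1}}$ are adjacent, and both have the color of $u_j$.
This is impossible, which proves the first assertion.
Hence $\pi_g$ is an injection between two sets of size $n$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $g$ and $g'$ be proper $N$-colorings of $M^t_+(K_n)$ that differ at a single vertex $v$.
If $v$ is not an apex, then $\pi_{g'}=\pi_g$.
If $v$ is an apex, then $\pi_{g'}(y)=\pi_g(y)$ for all but at most two base vertices $y$.
\end{lemma}

\begin{proof}
If $v$ is not an apex, then the holes do not change, and at most one chain changes.
Two bijections onto the same set that agree on all but one element are equal.

If $v$ is an apex, then a chain for $g$ that contains neither of the colors $g(v)$ and $g'(v)$ is also a chain for $g'$.
By Lemma~\ref{lem:chains}, each of these two colors occurs in at most one chain.
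\end{proof}

\thmPlus*

\begin{proof}
The second assertion is Proposition~\ref{prop:sharp}.
For the first, we assume that $\chi_c(M^t_+(K_n))<N$ and show that $n\le t+1$.
Let $g_0,\ldots,g_m$ be the colorings of Lemma~\ref{lem:rotate}.

List the integers whose residues are holes of $g_0$ in increasing order as $(h_k)_{k\in\Z}$, so that $h_{k+n}=h_k+N$.
We follow this list through the sequence of colorings.
It changes only when an apex moves, say from color $i$ to color $i+1$.
Then $i+1$ stops being a hole and $i$ becomes one.
We subtract $1$ from every $h_k\equiv i+1\pmod N$.
The list stays increasing, and the sum $h_1+\ldots+h_n$ drops by $1$.

At each moment, with $g$ the current coloring, define a bijection
\[
\lambda\colon\Z/n\longrightarrow V(K_n),\qquad \lambda(k)=\pi_g^{-1}(h_k\bmod N).
\]
By Lemma~\ref{lem:step}, $\lambda$ does not change when a vertex other than an apex moves.
When an apex moves, a base vertex $y$ with unchanged $\pi_g(y)$ is matched to a hole that has not moved, so $\lambda^{-1}(y)$ is unchanged too.
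Thus $\lambda$ changes by at most one transposition.

Write $h_k,\lambda$ for the initial data and $h'_k,\lambda'$ for the final data.
Since $g_m=g_0+1$, there is an integer $s$ with $h'_k=h_{k+s}+1$ for all $k$.
Each of the $t$ apexes has moved once, so
\[
-t=\sum_{k=1}^n(h'_k-h_k)=sN+n,
\]
and therefore $s=-1$.
The colorings $g_0$ and $g_m$ have the same chains, so $\pi_{g_m}=\pi_{g_0}+1$.
It follows that $\lambda'(k)=\lambda(k-1)$.
Hence $\lambda^{-1}\lambda'$ is an $n$-cycle, and it is a product of at most $t$ transpositions.
An $n$-cycle needs at least $n-1$ transpositions, so $t\ge n-1$.
\end{proof}

\section{Reduced colorings of \texorpdfstring{$M^3(K_n)$}{the third Mycielskian}}
\label{sec:reduced}

Throughout this section $n\ge6$, and we assume that $\chi_c(M^3(K_n))=p/q<n+3$ in lowest terms.
We fix notation in Section~\ref{ssec:notation} and study reduced colorings in Section~\ref{ssec:reduced}.
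Section~\ref{ssec:count} shows that they keep the apexes apart.

\subsection{Background and notation}\label{ssec:notation}

We drop braces and commas from index sets, and we rename the seven roots as
\[
a_S=u_{1,S},\qquad b_S=u_{2,S},\qquad c=u_3.
\]
So the roots are $a,a_2,a_3,a_{23},b,b_3,c$, and the apexes are $a,b,c$.
By~\eqref{eq:edges}, the edges between roots are
\[
a_2b,\quad a_2b_3,\quad a_3c,\quad a_{23}b,\quad a_{23}c,\quad b_3c.
\]
The roots adjacent to the copies of a base vertex $x$ are as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c}
$x$&$x_1$&$x_2$&$x_3$&$x_{12}$&$x_{13}$&$x_{23}$&$x_{123}$\\ \hline
none&$a,a_2,a_3,a_{23}$&$b,b_3$&$c$&$a,a_3,b,b_3$&$a,a_2,c$&$b,c$&$a,b,c$
\end{tabular}
\end{center}

Let $f$ be a $(p,q)$-coloring.
Two colors are \emph{close} if their circular distance is less than $q$, and \emph{far} otherwise.
We apply the same words to vertices, through their colors.
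Adjacent vertices are far.
In particular, a base vertex is far from all copies of the other base vertices.
A \emph{root color} is the color of a root.
We write $[i,j]$ for the set of colors $i,i+1,\ldots,j$.

\begin{lemma}\label{lem:straddle}
For each base vertex $x$, at least $q-1$ root colors other than $f(x)$ are close to $x$.
\end{lemma}

\begin{proof}
For $1\le i\le q-1$, Lemma~\ref{lem:tight} gives an edge with colors $f(x)-i$ and $f(x)-i+q$.
Both of its ends are close to $x$, so each is a root or a copy of $x$.
Copies of $x$ are not adjacent to each other, so one end is a root.
The $2(q-1)$ colors involved are distinct and differ from $f(x)$.
\end{proof}

\subsection{Definition of reduced colorings and first properties}\label{ssec:reduced}

\begin{definition}\label{def:reduced}
A $(p,q)$-coloring $f$ is \emph{reduced} if it uses as few colors as possible on $\{b,b_3\}$, uses as few colors as possible on $\{a,a_2,a_3,a_{23}\}$ subject to this, and satisfies the following.
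\begin{enumerate}
\item[(R1)] If $a$ is far from $c$, then $f(a_3)=f(a)$.
\item[(R2)] If $a$ is far from $b$ and $b_3$, then $f(a_2)=f(a)$.
\item[(R3)] If $a_2$ is far from $c$, or $a_3$ is far from $b$, then $f(a_{23})\in\{f(a_2),f(a_3)\}$.
\end{enumerate}
A root $a_S$, and also its color, is \emph{free} if it is far from all of $b$, $b_3$, and $c$.
\end{definition}

A reduced coloring exists.
Start with a coloring that has the two minimality properties, and enforce (R1), (R2), (R3) in this order by recoloring $a_3$, $a_2$, $a_{23}$.
In each step $a_S$ receives the color of some $a_{S'}$ with $S'\subset S$ that is far from the roots adjacent to $a_S$.
Every copy adjacent to $a_S$ is adjacent to $a_{S'}$, so we still have a $(p,q)$-coloring, and the two numbers of colors do not increase.

From now on $f$ is reduced.
If $a$ is free, then (R1)--(R3) show that all four roots $a_S$ have the same color.
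If $a_2$ or $a_3$ is free, then (R3) applies.
The next two lemmas record what minimality forces.

\begin{lemma}\label{lem:second}
If $f(b)\ne f(b_3)$, then $b$ is close to $c$, and at least one of the following holds.
\begin{enumerate}
\item[(A)] The root $a_2$ is close to $c$, and both $a_3$ and $a_{23}$ are close to $b_3$.
\item[(B)] For some base vertex $z$, the copy $z_2$ is close to $c$ and $z_3$ is close to $b_3$.
\item[(C)] For some base vertex $z$, the copy $z_{12}$ is close to $c$ and $z_{13}$ is close to $b_3$, and some copy of $z$ is close to $a$ and far from $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every neighbor of $b_3$ other than $c$ is a neighbor of $b$.
If $b$ were far from $c$, we could give $b_3$ the color of $b$, contrary to minimality.

Now suppose that (A), (B), and (C) all fail.
We will give $b$ the color of $b_3$.
The neighbors of $b$ that are not neighbors of $b_3$ are $a_{23}$ and the vertices $x_{23}$ and $x_{123}$, and we recolor these as well.

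Since (A) fails, one of $a_2,a_3,a_{23}$ is far from both $b_3$ and $c$.
Give its color to $a_{23}$.
Let $x$ be a base vertex.
Since (B) fails, one of $x_2,x_3$, call it $x^*$, is far from both $b_3$ and $c$.
Give its color to $x_{23}$.
Since (C) fails, one of $x_{12},x_{13},x^*$ is far from all of $a$, $b_3$, and $c$.
Give its color to $x_{123}$.

Edges between copies remain properly colored by~\eqref{eq:shrink}.
The only copies adjacent to $a_{23}$ are the vertices $x_1$, which are adjacent to every $a_S$ and have kept their colors.
The remaining edges at recolored vertices are properly colored by the choices above.
We obtain a $(p,q)$-coloring with $f(b)=f(b_3)$, again contrary to minimality.
\end{proof}

\begin{lemma}\label{lem:first}
Suppose that $a_S$ is free and $a$ is not.
Then there is a base vertex $x$ that has a copy close to $a_S$, and that has the following property.
\begin{enumerate}
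\item[(i)] If $S=2$, then $x_1$ is close to $b$ or $b_3$, or $x_{13}$ is close to $b$.
\item[(ii)] If $S=3$, then $x_1$ is close to $c$, or else $x_{12}$ is close to $c$ and $x_1$ is close to $b$.
\item[(iii)] If $S=23$, then $x_1$ is close to $b$, $b_3$, or $c$.
\end{enumerate}
\end{lemma}

We call such an $x$ a \emph{witness} for $a_S$.

\begin{proof}
Try to give all of $a,a_2,a_3,a_{23}$ the color of $a_S$.
This causes no conflict between roots, because $a_S$ is free.
The conflicts are at the copies $x_T$ with $1\in T$ that are close to $a_S$.
For such a copy we have $T\cap S\ne\emptyset$.
The copies $x_1$ and $x_{T\setminus S}$ are adjacent to $a_S$.
If one of them is also far from all the neighbors of $x_T$ in $\{b,b_3,c\}$, we give its color to $x_T$.

If this succeeds for every conflict, then by~\eqref{eq:shrink} we obtain a $(p,q)$-coloring that contradicts minimality.
So it fails for some $x_T$.
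Then each of $x_1$ and $x_{T\setminus S}$ is close to a neighbor of $x_T$ in $\{b,b_3,c\}$.
This proves (iii).
Statement (i) follows from the table by taking $T=12$ and $T=123$, and (ii) by taking $T=13$ and $T=123$.
\end{proof}

\begin{proposition}\label{prop:q}
We have $q=2$, and hence $p=2n+5$.
\end{proposition}

\begin{proof}
The base vertices lie in a cyclic order, with consecutive ones at least $q$ apart.
No color is close to two base vertices that are not consecutive.
Since $n\ge6$, there are three pairwise nonconsecutive base vertices.
Lemma~\ref{lem:straddle} now gives $3(q-1)\le7$, so $q\le3$.

Suppose that $q=3$.
At most three root colors are far from $c$.
Indeed, by Lemma~\ref{lem:second} and (R1), such a color is one of $f(b_3)$, $f(a_3)$, $f(a_2)$, $f(a_{23})$, and if $a_2$ is far from $c$ then (R3) applies.
On the other hand, at most three base vertices are within distance $4$ of $c$.
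So at least three are not, and two of these are nonconsecutive.
By Lemma~\ref{lem:straddle}, they give four different root colors that are far from $c$.
This is a contradiction.
\end{proof}

\subsection{Proof that the apexes are far apart}\label{ssec:count}

Now $q=2$, so two colors are close if they are equal or consecutive.
Say that a base vertex $x$ is \emph{attached} to a color $i$ if $f(x)=i\pm1$, and attached to a set of colors if it is attached to one of them.
By Lemma~\ref{lem:straddle}, \emph{every base vertex is attached to a root color}.
We will count base vertices using this fact and the following bounds.

\begin{lemma}\label{lem:count}
Let $I$ be a set of $m$ consecutive colors.
\begin{enumerate}
\item[(1)] At most $\lceil m/2\rceil+1$ base vertices are attached to $I$.
\item[(2)] If a copy of $z$ is close to a color in $I$, then at most $\lceil m/2\rceil$ base vertices other than $z$ are attached to $I$.
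\item[(3)] If a copy of $x$ and a copy of $z$ are adjacent, and both are close to a color $i$, then no third base vertex is attached to $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $m+2$ colors close to $I$ can be used by at most $\lceil m/2\rceil+1$ pairwise adjacent vertices.
In each case, the copies mentioned and the base vertices being counted are pairwise adjacent.
\end{proof}

In particular, if two base vertices are attached to the color of a free root, then any witness for that root is one of the two.

\begin{lemma}\label{lem:equal}
If $f(b)=f(b_3)$, then $a$ is free.
\end{lemma}

\begin{proof}
Here $b$ is far from $c$, and $a_{23}$ is free.
The root $a_2$ is free unless it is close to $c$, and $a_3$ is free unless it is close to $b$.
Suppose that $a$ is not free.

\smallskip
\emph{Case 1: $a$ is close to exactly one of $b$ and $c$.}
If it is close to $b$, then $f(a_3)=f(a)$ by (R1), and by (R3) either $a_2$ is close to $c$ or $f(a_2)=f(a_{23})$.
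If it is close to $c$, then $f(a_2)=f(a)$ by (R2), and by (R3) either $a_3$ is close to $b$ or $f(a_3)=f(a_{23})$.
Either way, the root colors lie in $I\cup I'\cup\{f(a_{23})\}$, where $I\ni f(b)$ and $I'\ni f(c)$ are pairs of consecutive colors.
A witness $x$ for $a_{23}$ has a copy close to $a_{23}$ and a copy close to $b$ or $c$.
Apart from $x$, at most one base vertex is attached to $f(a_{23})$, at most one to one of $I,I'$, and at most two to the other.
So $n\le5$, a contradiction.

\smallskip
\emph{Case 2: $a$ is close to both $b$ and $c$.}
After rotating and reflecting the colors, we have $f(c)=-1$, $f(a)=0$, and $f(b)=1$.
A copy adjacent to $a$ has color $-2$ if it is close to $c$, and color $2$ if it is close to $b$.

Suppose that neither $a_2$ nor $a_3$ is free.
Then $f(a_2)\in\{-2,-1\}$ and $f(a_3)\in\{1,2\}$.
A witness $x$ for $a_{23}$ has $f(x_1)=\pm2$, so $x_1$ is close to one of its neighbors $a_2,a_3$.
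This is impossible.

Suppose that exactly one of $a_2,a_3$ is free, with color $\alpha$ and witness $x$.
The root colors other than $\alpha$ lie in $[-2,1]$ or in $[-1,2]$, and $x$ has a copy close to $b$ or $c$.
So $n\le1+2+1$, a contradiction.

Suppose that both are free, with witnesses $x$ for $a_3$ and $x'$ for $a_2$.
Then $x$ has a copy of color $-2$ and $x'$ has a copy of color $2$.
Any other base vertex attached to $[-1,1]$ has color $0$.
Apart from $x$ and $x'$, at most one base vertex is attached to each of $f(a_2)$ and $f(a_3)$.
So $n\le2+1+1+1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:unequal}
We have $f(b)=f(b_3)$.
\end{lemma}

\begin{proof}
Suppose not, and apply Lemma~\ref{lem:second}.
In each of (A), (B), (C), a common neighbor of $b$ and $b_3$ is close to $c$, namely $a_2$, $z_2$, or $z_{12}$.
Since $b$ is also close to $c$, we may rotate and reflect the colors so that
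\[
f(c)=0,\qquad f(b)=1,
\]
and then this common neighbor has color $-1$.
Put $\beta=f(b_3)$.
It is far from $0$ and from $-1$, so $\beta\in[2,p-3]$.
The root $a_2$ is free or has color $-1$.
The root $a_3$ is free, or has color $2$, or is close to $\beta$.
By (R1),
\begin{equation}\label{eq:a}
f(a)\in[-1,1]\quad\text{or}\quad f(a)=f(a_3).
\end{equation}

Suppose that (A) holds.
If $\beta\in\{2,3\}$, then all root colors lie in $[-1,4]$, and $n\le4$.
Otherwise $a_3$ is far from $b$, and by (R3) all root colors lie in $[-1,1]\cup\{\beta,f(a_3)\}$.
This gives $n\le3+2$.
Both conclusions are false.

Hence (B) or (C) holds; we fix one of them, with its base vertex $z$.
Then $z$ has a copy of color $-1$ and a copy close to $\beta$.
Therefore, \emph{among the base vertices other than $z$}:
\begin{itemize}
\item at most one is attached to $[-1,1]$, and it has color $1$ or $2$;
\item at most two are attached to $[-1,2]$, and if there are two then their colors are $1$ and $3$;
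\item at most one is attached to any given pair of consecutive colors containing $\beta$, and at most two are attached to $[\beta-1,\beta+1]$.
\end{itemize}
If $a$ is free, then the root colors are $0$, $1$, $\beta$, and $f(a)$, so $n\le1+1+1+2$.
Hence $a$ is not free.
By (R3), there are at most two free colors.

\smallskip
\emph{Case 1: there is no free color.}
All root colors lie in $[-1,2]\cup[\beta-1,\beta+1]$.
So $n\le1+2+2$, a contradiction.

\smallskip
\emph{Case 2: there is exactly one free color $\alpha$.}
If $a_{23}$ is not free, then $a_2$ or $a_3$ is free, and (R3) applies.
Together with~\eqref{eq:a}, this shows that all root colors lie in $[-1,1]\cup\{\beta,f(a_3),\alpha\}$.
If $a_3$ is free or close to $\beta$, then $n\le1+1+1+2$.
So $f(a_3)=2$, and the root colors lie in $[-1,2]\cup\{\beta,\alpha\}$.
This gives $n\le1+2+1+2=6$, and equality must hold.
Thus the six base vertices are $z$, two vertices $w,w'$ with colors $1$ and $3$, a vertex $v$ attached to $\beta$, and two vertices attached to $\alpha$.
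No copy of a base vertex other than $w,w'$ has its color in $[0,4]$.

If we are in (C), then $a$ is far from $f(z_{12})=-1$, so $f(a)\in\{1,2\}$ by~\eqref{eq:a}.
The copy of $z$ close to $a$ then has its color in $[0,3]$, which is impossible.
So we are in (B), and $z_3$ is close to $\beta$.

Let $x$ be a witness for $a_2$ if $a_2$ is free, and a witness for $a_{23}$ otherwise.
It is one of the two base vertices attached to $\alpha$, so $x\notin\{z,w,w',v\}$.
In particular, no copy of $x$ is close to $b$.
If $a_2$ is not free, then $x_1$ is far from $f(a_2)=-1$, so $x_1$ is not close to $c$ either.
In both situations Lemma~\ref{lem:first} shows that $x_1$ is close to $\beta$.
But $x_1$ and $z_3$ are adjacent and $v$ is attached to $\beta$.
This contradicts Lemma~\ref{lem:count}(3).

\smallskip
\emph{Case 3: there are two free colors.}
By (R3), they are $f(a_2)$ and $f(a_3)$, and $f(a_{23})$ is one of them.
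Let $x$ be a witness for $a_3$, and let $x'$ be a witness for $a_2$.
Since $a$ is not free, (R1) and (R2) show that $a$ is close to $c$ and also to $b$ or $b_3$.
The color $-1$ is far from $b$ and $b_3$, so $f(a)\in\{0,1\}$.
By Lemma~\ref{lem:first}(ii), some neighbor of $a$ is close to $c$, so $f(a)=1=f(b)$.
Hence no neighbor of $a$ is close to $b$, and Lemma~\ref{lem:first} gives
\[
f(x_1)=-1,\qquad x'_1\text{ is close to }\beta.
\]
The root colors are $0$, $1$, $\beta$, $f(a_2)$, and $f(a_3)$.

Suppose that we are in (B).
Then $x_1$ and $z_2$ have the same color, so $x=z$.
Apart from $z$ and $x'$, at most one base vertex is attached to each of $[0,1]$, $f(a_2)$, and $f(a_3)$.
If $x'=z$, then at most one more is attached to $\beta$.
If $x'\ne z$, then no other is attached to $\beta$, by Lemma~\ref{lem:count}(3) applied to $x'_1$ and $z_3$.
Either way $n\le5$, a contradiction.

Suppose finally that we are in (C).
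The copy of $z$ that is close to $a$ and far from $c$ has color $2$.
So no base vertex other than $z$ is attached to $[0,1]$, and $n\le1+1+2+2$.
Equality must hold.
Thus $p=17$, and the six base vertices are $z$, a vertex $v$ attached to $\beta$, two vertices attached to $f(a_3)$ including $x$, and two vertices attached to $f(a_2)$ including $x'$.
The copies $x'_1$ and $z_{13}$ are close to $\beta$ and far from $v$.
So both have the color $\beta'\in\{\beta-1,\beta+1\}$ other than $f(v)$, and $\beta'\ne-1$.
Each of the two colors $-1$ and $\beta'$ is used on copies of two different base vertices.
Therefore each is far from all six base vertices.

We show that there is room for only one such color.
Each base vertex is close to three colors.
A color close to two base vertices is used on no copy, so it is a root color by Lemma~\ref{lem:tight}, and both base vertices are attached to it.
It is not $0$ or $1$, and it is not $\beta$ because no base vertex has color $\beta'$.
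So it is $f(a_2)$ or $f(a_3)$.
Hence exactly $6\cdot3-2=16$ of the $17$ colors are close to a base vertex.
This contradiction finishes the proof.
\end{proof}

\begin{proposition}\label{prop:apexes}
In a reduced coloring, the apexes $a$, $b$, $c$ are pairwise far.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:unequal}, $b$ has the color of $b_3$, which is adjacent to $c$.
By Lemma~\ref{lem:equal}, $a$ is far from $b$ and $c$.
\end{proof}

As explained in Section~\ref{sec:outline}, this completes the proof of Theorem~\ref{thm:three}.

\section{Conclusion}
\label{sec:conclusion}

Theorem~\ref{thm:plus} reduces the conjecture of Chang, Huang, and Zhu to colorings in which two apexes are close.
In such a coloring the twins of one apex may sit at several places on the circle, and our monodromy argument no longer limits each step of the construction to one transposition.
For $t=3$ we showed that the extra places force copies of the base vertices into positions where they use up the room gained.
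Several questions remain.

\begin{question}
Let $n\ge2$.
Does $\chi_c(M^t(K_n))<n+t$ imply $\chi_c(M^t_+(K_n))<n+t$?
By Theorem~\ref{thm:plus}, a positive answer would prove~\eqref{eq:conj} for all $t$.
The smallest case of~\eqref{eq:conj} that remains open is $M^4(K_7)$.
\end{question}

\begin{question}
The conjecture in~\cite{altitude} has a stronger form, which our proof does not address.
Does every circular ordering of the vertices of $M^3(K_6)$ contain a monotone cycle of length at least $9$?
\end{question}

\begin{question}
Is the coloring in Proposition~\ref{prop:sharp} optimal for $M^t(K_{t+1})$?
More generally, is $\chi_c(M^t(K_n))\ge n+t-\frac12$ for all $n\ge2$ and all $t$?
\end{question}

\begin{thebibliography}{99}

\bibitem{altitude}
J.~Bamberg, B.~Corr, A.~Devillers, D.~Hawtin, I.~Pivotto, and E.~Swartz.
The circular altitude of a graph.
\emph{Australas. J. Combin.}, 72:357--368, 2018.

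\bibitem{BondyHell}
J.~A. Bondy and P.~Hell.
A note on the star chromatic number.
\emph{J. Graph Theory}, 14:479--482, 1990.

\bibitem{CHZ}
G.~J. Chang, L.~Huang, and X.~Zhu.
Circular chromatic numbers of Mycielski's graphs.
\emph{Discrete Math.}, 205:23--37, 1999.

\bibitem{Fan}
G.~Fan.
Circular chromatic number and Mycielski graphs.
\emph{Combinatorica}, 24:127--135, 2004.

\bibitem{Guichard}
D.~R. Guichard.
Acyclic graph coloring and the complexity of the star chromatic number.
\emph{J. Graph Theory}, 17:129--134, 1993.

\bibitem{HZ}
H.~Hajiabolhassan and X.~Zhu.
Circular chromatic number and Mycielski construction.
\emph{J. Graph Theory}, 44:106--115, 2003.

\bibitem{LLGS}
P.~C.~B. Lam, W.~Lin, G.~Gu, and Z.~Song.
Circular chromatic number and a generalization of the construction of Mycielski.
\emph{J. Combin. Theory Ser. B}, 89:195--205, 2003.

\bibitem{Liu}
D.~D.-F. Liu.
Circular chromatic number for iterated Mycielski graphs.
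\emph{Discrete Math.}, 285:335--340, 2004.

\bibitem{MaCai}
Z.~Ma and J.~Cai.
The circular chromatic number of the Mycielskian of $M^t(K_n)$.
arXiv:0901.2259, 2009.

\bibitem{Mycielski}
J.~Mycielski.
Sur le coloriage des graphes.
\emph{Colloq. Math.}, 3:161--162, 1955.

\bibitem{ST}
G.~Simonyi and G.~Tardos.
Local chromatic number, Ky Fan's theorem, and circular colorings.
\emph{Combinatorica}, 26:587--626, 2006.

\bibitem{Vince}
A.~Vince.
Star chromatic number.
\emph{J. Graph Theory}, 12:551--559, 1988.

\bibitem{Yeh}
H.-G. Yeh.
A dynamic view of circular colorings.
arXiv:math/0604226, 2006.

\bibitem{Zhu}
X.~Zhu.
Circular chromatic number: a survey.
\emph{Discrete Math.}, 229:371--410, 2001.

\end{thebibliography}

\end{document}
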